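\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\spm}{\{-1,1\}}
\newcommand{\mn}{\medskip\noindent}

\title{Biased Halfspaces and Their Centers of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(x)=\one(a\cdot x>t)$ be a halfspace on $\spm^n$ with $\E[f]=\eps\le 1/2$. Keller and Klein proved that its first-degree Fourier weight is $W^1(f)=\Theta(\eps^2\log(1/\eps))$, as conjectured by Kalai, Keller and Mossel.

We give a self-contained proof of about one page, with explicit constants. We move the center of mass of $\{f=1\}$ by a bounded distance, and apply the inequalities of Chebyshev and Cauchy--Schwarz to the product measure whose mean is the resulting point. No local Chernoff inequality is needed.

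We also obtain short proofs of the estimates of Keller and Klein for the maximal influence, the vertex boundary and, for fixed $k$, the $k$th-degree Fourier weight of a halfspace.
\end{abstract}

\section{Introduction}

A \emph{halfspace} is a Boolean function $f\colon\spm^n\to\{0,1\}$ given by a linear inequality, $f(x)=\one(a\cdot x>t)$. When all the weights $a_i$ are tiny, its basic parameters can be read off from the Gaussian approximation of $a\cdot x$. Keller and Klein~\cite{KK19} found the order of magnitude of several of these parameters for arbitrary weights and arbitrary bias, where that approximation is not available. In this paper we give much shorter proofs of their theorems.

\subsection{First-degree Fourier weight}

Write $\hat f(S)=\E[f(x)\prod_{i\in S}x_i]$ and $W^k(f)=\sum_{|S|=k}\hat f(S)^2$. The \emph{level-1 inequality}~\cite{Chang02,IMR14,Tal96} says that a Boolean function of mean $\eps$ has $W^1(f)\le 2\eps^2\log(1/\eps)$.

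For unbiased halfspaces, Gotsman and Linial~\cite{GL94} showed that this is tight up to a constant factor; see~\cite{DDS16,FW26} for improvements of their constant. Matulef, O'Donnell, Rubinfeld and Servedio~\cite{MORS10} proved tightness for biased halfspaces with sufficiently small weights, and Kalai, Keller and Mossel~\cite{KKM16} conjectured it for all halfspaces. The main theorem of Keller and Klein~\cite[Theorem~1.1]{KK19} confirms the conjecture. We prove it in the following form, where $1/25$ takes the place of their unspecified constant.

\begin{theorem}\label{thm:W1}
Every halfspace $f$ with $\E[f]=\eps\in(0,\frac12]$ satisfies
\[
\frac1{25}\,\eps^2\log\frac1\eps\;\le\;W^1(f)\;\le\;2\eps^2\log\frac1\eps .
\]
\end{theorem}

The only earlier proof we know of is the original one. It establishes an approximate log-concavity of the tail of $a\cdot x$ by a measure-preserving injection, and derives from it two `local Chernoff inequalities', related to a bound of Devroye and Lugosi~\cite{DL08}. It then separates large weights from small ones, estimates influences averaged over a range of thresholds, and concludes by an analysis of three cases. Our proof uses none of these steps, and does not estimate any individual Fourier coefficient.

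\subsection{Influences, vertex boundary, and higher degrees}

The \emph{influence} $I_i(f)$ is the probability that flipping $x_i$ changes $f(x)$, and $I_{\max}(f)=\max_iI_i(f)$. The \emph{vertex boundary} $\partial f$ is the set of points of $\{f=1\}$ that have a neighbor in $\{f=0\}$. Improving on lower bounds from~\cite{MORS10,DG20}, Keller and Klein determined the order of $I_{\max}(f)$, and then that of $|\partial f|$~\cite[Theorems~1.4 and~1.5]{KK19}. We prove the two results together.

\begin{theorem}\label{thm:inf}
Let $f=\one(a\cdot x>t)$, where $\sum_ia_i^2=1$ and $\E[f]=\eps\in(0,\frac12]$. Put $M=\eps\min\{1,\max_i|a_i|\sqrt{\log(1/\eps)}\}$. Then
\[
\frac{M}{15}\;\le\;\frac{I_{\max}(f)}2\;\le\;\frac{|\partial f|}{2^n}\;\le\;8M .
\]
\end{theorem}

We also recover their theorem on higher degrees~\cite[Theorem~1.3]{KK19}.

\begin{theorem}\label{thm:Wk}
Let $k\ge1$, and let $f$ be a halfspace with $0<\E[f]=\eps\le e^{-16\cdot k!}$ and $I_{\max}(f)\le\eps/2$. Then
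\[
\frac{1}{4^{k+1}k!}\,\eps^2\Big(\log\frac1\eps\Big)^k\;\le\;W^k(f)\;\le\;\Big(\frac{2e}k\Big)^k\eps^2\Big(\log\frac1\eps\Big)^k .
\]
\end{theorem}

Here we think of $k$ as fixed. The quantitative version~\cite[Theorem~8.2]{KK19} allows a wider range of $\eps$ when $k$ is large, and we do not reprove it.

\subsection{The center of mass and a change of measure}

Let $m=\E[x\mid f(x)=1]$ be the center of mass of the halfspace. Then $W^1(f)=\eps^2\|m\|^2$, so we have to show that $m$ is far from the origin. Now $m$ lies in the solid cube $[-1,1]^n$ and satisfies $a\cdot m>t$. The observation behind this paper is that for small $\eps$ nothing else about $m$ is needed, because \emph{every} such point is far from the origin.

\begin{lemma}\label{lem:main}
If $p\in[-1,1]^n$ and $a\cdot p>t$, then for a uniformly random $x\in\spm^n$,
\[
\Pr[a\cdot x>t]\;\ge\;\exp\big(-(\|p\|+2)^2\big).
\]
\end{lemma}

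Bounds of this kind are not new. Up to the constants, the lemma can be deduced from Montgomery-Smith's lower bound for the tails of Rademacher sums~\cite{MS90}, after fixing the coordinates in which $p$ is large. The least measure of a halfspace containing a given point is also a standard quantity in the study of random $0/1$ polytopes~\cite{DFM92,GGM05}. We prove the lemma directly, by a version of Cram\'er's classical change of measure.

The other ingredients are familiar as well. Describing a halfspace by its measure and center of mass goes back to Chow~\cite{Chow61}. For $\eps$ bounded away from zero we use Khintchine's inequality, in the manner of the Gotsman--Linial bound, and our proof of the level-1 inequality is the standard one. For Theorem~\ref{thm:inf} we evaluate $\E[Xg(X)]$ for a linear form $X$ and a truncated linear function $g$, a device from the concentration inequality approach to Stein's method~\cite{CGS11}.

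\subsection{Organization of the paper}

Section~\ref{sec:conv} fixes notation. Sections~\ref{sec:lemma} and~\ref{sec:W1} contain the whole proof of Theorem~\ref{thm:W1}. Theorems~\ref{thm:inf} and~\ref{thm:Wk} are proved in Sections~\ref{sec:inf} and~\ref{sec:Wk}.

\section{Conventions}\label{sec:conv}

\noindent\textbf{1.} The vector $x$ is uniform on $\spm^n$, the norm $\|\cdot\|$ is Euclidean, and $\log$ is the natural logarithm.

\mn\textbf{2.} For a halfspace $f=\one(a\cdot x>t)$ with $\eps=\E[f]\in(0,\frac12]$ we write
\[
X=a\cdot x,\qquad L=\log(1/\eps),\qquad m=\E[x\mid X>t],\qquad \tau=a\cdot m=\E[X\mid X>t].
\]
Note that $m\in[-1,1]^n$ and $\tau>t$.

\mn\textbf{3.} By rescaling, and by negating and permuting coordinates, we assume that $\|a\|=1$ and $a_1\ge\dots\ge a_n\ge0$. In particular, $\tau\le\|m\|$.

\mn\textbf{4.} In the proofs of the theorems we assume that $t\ge0$. Indeed, if $t<0$ then $\frac12\ge\Pr[X>t]\ge\Pr[X\ge0]=\frac12+\frac12\Pr[X=0]$. So $X$ takes no value in $(t,0]$, and $t$ can be replaced by $0$.

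\section{A Change-of-Measure Lemma}\label{sec:lemma}

The idea is to push $p$ in the direction of $a$, stopping each coordinate when it reaches $1$. In the product measure with the new mean, the stopped coordinates have no variance, and the others have raised the mean of the linear form by more than its standard deviation.

\mn\textbf{Lemma~\ref{lem:main}.} If $p\in[-1,1]^n$ and $a\cdot p>t$, then $\Pr[a\cdot x>t]\ge\exp(-(\|p\|+2)^2)$.

\begin{proof}
We may assume that all $a_i\ge0$. For $\lambda\ge0$ put
\[
d_i=\min\{\lambda a_i,\,1-p_i\}\ge 0,\qquad y=p+d\in[-1,1]^n,
\]
and let $z\in\spm^n$ have independent coordinates with $\E[z_i]=y_i$. We claim that for some $\lambda$,
\begin{equation}\label{eq:push}
\|d\|^2\le2\qquad\text{and}\qquad\Pr[a\cdot z>t]\ge\tfrac12 .
\end{equation}
If $\|d\|^2<2$ for all $\lambda$, take $\lambda$ so large that $y_i=1$ whenever $a_i>0$. Then $a\cdot z=a\cdot y\ge a\cdot p>t$ with probability $1$.

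Otherwise, by continuity, $\|d\|^2=2$ for some $\lambda>0$. We have $a_i\ge d_i/\lambda$ for every $i$, with equality whenever $y_i<1$. Hence
\[
\E[a\cdot z]-t>a\cdot d\ge\frac{\|d\|^2}{\lambda}=\frac2\lambda,
\qquad
\Var(a\cdot z)=\sum_ia_i^2(1-y_i^2)\le\frac{\|d\|^2}{\lambda^2}=\frac2{\lambda^2}.
\]
By Chebyshev's inequality $\Pr[a\cdot z\le t]\le\frac12$, and~\eqref{eq:push} follows.

The density of $z$ with respect to the uniform measure is $\varphi(x)=\prod_i(1+y_ix_i)$, and $\E[\varphi^2]=\prod_i(1+y_i^2)\le e^{\|y\|^2}$. Thus, by~\eqref{eq:push} and Cauchy--Schwarz,
\[
\frac14\le\big(\E[\one(a\cdot x>t)\,\varphi(x)]\big)^2\le\Pr[a\cdot x>t]\cdot\exp\big((\|p\|+\sqrt2)^2\big).
\]
This proves the lemma, since $(\|p\|+\sqrt2)^2+\log4\le(\|p\|+2)^2$.
\end{proof}

\section{The First-Degree Fourier Weight}\label{sec:W1}

\noindent\textbf{Theorem~\ref{thm:W1}.} Every halfspace $f$ of mean $\eps\in(0,\frac12]$ satisfies $\eps^2L/25\le W^1(f)\le2\eps^2L$.

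\begin{proof}
Since $\hat f(\{i\})=\eps m_i$, we have to show that $L/25\le\|m\|^2\le2L$.

\mn\emph{Lower bound.} Lemma~\ref{lem:main} with $p=m$ gives
\begin{equation}\label{eq:far}
\sqrt L\le\|m\|+2 .
\end{equation}
It remains to absorb the additive constant. We have $\E[X^4]=3-2\sum_ia_i^4\le3$, so H\"older's inequality $1=\E[X^2]\le(\E|X|)^{2/3}(\E[X^4])^{1/3}$ gives $\E|X|\ge1/\sqrt3$. As $t\ge0$ and $X$ is symmetric,
\begin{equation}\label{eq:half}
\|m\|\ge\tau=\E[X\mid X>t]\ge\E[X\mid X>0]\ge\E|X|\ge\tfrac12 .
\end{equation}
Together, \eqref{eq:far} and~\eqref{eq:half} yield $\sqrt L\le5\|m\|$.

\mn\emph{Upper bound.} By Jensen's inequality,
\[
e^{\|m\|^2}\le\E[e^{m\cdot x}\mid f(x)=1]\le\frac1\eps\prod_i\cosh m_i\le\frac1\eps\,e^{\|m\|^2/2},
\]
and so $\|m\|^2\le2L$. This part applies to every nonzero Boolean function.
\end{proof}

\begin{remark}
The same argument gives the best constant in the lower bound as $\eps\to0$. Run the proof of the lemma with $p=m$ and with any $r>1$ in place of $\sqrt2$. We get $\|y\|\le\|m\|+r$ and $q:=\Pr[f(z)=1]\ge1-r^{-2}$. Now use the entropy $H$, in bits, instead of Cauchy--Schwarz. The standard bound $H(z_i)\ge1-y_i^2$ and conditioning on $f(z)$ give
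\[
n-\|y\|^2\le H(z)\le1+q\log_2(\eps2^n)+(1-q)n .
\]
Hence $(1-r^{-2})\log_2(1/\eps)\le1+(\|m\|+r)^2$. Taking $r=L^{1/4}$, we find that, uniformly over halfspaces,
\[
W^1(f)\ge(1-o(1))\,\eps^2\log_2(1/\eps)\qquad\text{as }\eps\to0 .
\]
Subcubes are halfspaces, and they satisfy $W^1(f)=\eps^2\log_2(1/\eps)$.
\end{remark}

\section{The Maximal Influence and the Vertex Boundary}\label{sec:inf}

In this section and the next we write $b=a_1$, so that $M=\eps\min\{1,b\sqrt L\}$.

\mn\textbf{Theorem~\ref{thm:inf}.} We have $M/15\le I_{\max}(f)/2\le|\partial f|/2^n\le8M$.

\medskip
The middle inequality is immediate: half of the points at which flipping $x_i$ changes $f$ have $f=1$, and these belong to $\partial f$. For the other two we use a discrete integration by parts. If $Z$ is a linear form in which $x_i$ has coefficient $a_i$, then pairing the points that differ only in $x_i$ shows that for every $g\colon\mathbb R\to\mathbb R$,
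\begin{equation}\label{eq:parts}
\E[x_i\,g(Z)]=\E\big[\one(x_i=-1)\,\big(g(Z+2a_i)-g(Z)\big)\big].
\end{equation}

\subsection{Proof of the Lower Bound}

Let $Y=X-bx_1$ and $J=(t-b,t+b]$, so that $I_1:=I_1(f)=\Pr[Y\in J]$. Let
\[
g(s)=\min\{2b,\max\{0,s-t+b\}\}.
\]
Fix $i\ge2$. The increment $g(Y+2a_i)-g(Y)$ is at most $2a_i$. It vanishes unless $Y\in J$ or $Y+2a_i\in J$, because $g$ is constant on each side of $J$ and a step of length $2a_i\le2b$ cannot jump over $J$. Moreover,
\[
\Pr[x_i=-1,\ Y\in J]+\Pr[x_i=-1,\ Y+2a_i\in J]=\Pr[Y\in J].
\]
So~\eqref{eq:parts} gives $\E[x_ig(Y)]\le2a_iI_1$. Since $\E[x_1g(Y)]=0$, we obtain
\begin{equation}\label{eq:ramp}
\E[Xg(Y)]\le2(1-b^2)I_1 .
\end{equation}

Next we compare $g(Y)$ with $2bf(x)$. They are equal when $Y\notin J$. If $Y=t+u\in J$, then $f(x)=\one(x_1=1)$, and the average of $X\cdot(2bf(x)-g(Y))$ over $x_1$ is
\[
b(t+u+b)-(t+u)(u+b)=b^2-u^2-tu\le b^2+bt .
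\]
Combining this with~\eqref{eq:ramp} and $t<\tau$, we get
\[
2b\eps\tau=2b\,\E[Xf]\le\big(2(1-b^2)+b^2+bt\big)I_1\le(2+b\tau)I_1,
\]
and therefore
\begin{equation}\label{eq:I1}
I_1\ge\tfrac23\,\eps\min\{1,b\tau\}.
\end{equation}
If $b\tau\ge1$, this gives $I_1\ge\frac23M$. If $b\tau<1$, then the point $p=\tau a$ lies in $[-1,1]^n$ and has $a\cdot p=\tau>t$. By Lemma~\ref{lem:main} and~\eqref{eq:half} we then have $\sqrt L\le\tau+2\le5\tau$, and~\eqref{eq:I1} gives $I_1\ge\frac2{15}M$. \qed

\subsection{Proof of the Upper Bound}

Let $B=\{x:t<X\le t+2b\}$ and $\beta=\Pr[B]$. Then $\partial f\subseteq B$ and $0<\beta\le\eps$, so it suffices to show that $\beta\le8b\eps\sqrt L$. Let
\[
h(s)=\min\{4b,\max\{0,s-t\}\}.
\]
This function is nondecreasing, and $h(X+2a_i)-h(X)=2a_i$ on $B$. By~\eqref{eq:parts},
\[
\E[x_ih(X)]\ge2a_i\Pr[x\in B,\ x_i=-1]=a_i\big(\beta-\E[x_i\one_B]\big).
\]
Multiply by $a_i$ and sum over $i$. Using Cauchy--Schwarz and $\sum_ia_i^4\le b^2$, we get
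\[
\beta\le\E[Xh(X)]+\sum_ia_i^2\,\E[x_i\one_B]\le\E[Xh(X)]+b\sqrt{W^1(\one_B)} .
\]
As $t\ge0$, we have $Xh(X)\le4bXf(x)$, so the first term is at most $4b\eps\tau\le4b\eps\|m\|\le4b\eps\sqrt{2L}$. For the second term, the upper bound of Section~\ref{sec:W1} gives $W^1(\one_B)\le2\beta^2\log(1/\beta)\le2\eps^2L$, because $s^2\log(1/s)$ is increasing on $(0,\frac12]$. Hence $\beta\le5b\eps\sqrt{2L}\le8b\eps\sqrt L$. \qed

\section{The $k$th-Degree Fourier Weight}\label{sec:Wk}

\noindent\textbf{Theorem~\ref{thm:Wk}.} If $L\ge16\cdot k!$ and $I_{\max}(f)\le\eps/2$, then
\[
\frac{\eps^2L^k}{4^{k+1}k!}\le W^k(f)\le\Big(\frac{2e}k\Big)^k\eps^2L^k .
\]

\begin{proof}
The upper bound is the level-$k$ inequality~\cite[Section~9.5]{OD14}, which states that every Boolean function of mean $\eps$ satisfies $\sum_{j\le k}W^j(f)\le(2eL/k)^k\eps^2$ for $1\le k\le2L$.

For the lower bound, note that~\eqref{eq:I1} and $I_1\le\eps/2$ force $b\tau<1$. So Lemma~\ref{lem:main} applies to $p=sa$ for every $s\in(t,\tau]$. Letting $s\to t$, we get $t\ge\sqrt L-2\ge\sqrt L/2$, and in particular $t^2\ge4\cdot k!$.

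Let $Q(x)=\sum_{|S|=k}\prod_{i\in S}a_ix_i$ and $P_j=\sum_i(a_ix_i)^j$. The expansion of an elementary symmetric polynomial in power sums reads
\[
k!\,Q=\sum_{\pi\in S_k}\mathrm{sgn}(\pi)\prod_{\text{cycles }c\text{ of }\pi}P_{|c|}.
\]
Here $P_1=X$, and $|P_j|\le1$ for $j\ge2$. A permutation other than the identity has at most $k-2$ fixed points. Thus, whenever $X>t$,
\[
k!\,Q\ge X^k-k!\,X^{k-2}\ge X^k/2\ge t^k/2 .
\]
Finally, $Q$ is homogeneous of degree $k$, and $\E[Q^2]=\sum_{|S|=k}\prod_{i\in S}a_i^2\le1/k!$. By Cauchy--Schwarz,
\[
\frac{\eps t^k}{2\cdot k!}\le\E[fQ]\le\sqrt{W^k(f)/k!}.
\]
Since $t^2\ge L/4$, the lower bound follows.
\end{proof}

\end{document}
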